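\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand\cS{{\mathcal S}}
\newcommand\cH{{\mathcal H}}
\newcommand\cF{{\mathcal F}}
\newcommand\cB{{\mathcal B}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\cyc{\sum_{\rm cyc}}
\newcommand\pf{\noindent{\bf Proof}. }
\newcommand\epf{\hfill$\blacksquare$\medskip}
\newtheorem{Def}{Definition}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Ex}{Example}
\newtheorem{Cor}{Corollary}

\begin{document}
\title{Hamiltonian structures of the periodic\\ Narita-Itoh-Bogoyavlensky lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the periods $N\ge 2p+3$ for which the Narita-Itoh-Bogoyavlensky hierarchy of order $p\ge2$ is bi-Hamiltonian. Wang's nonlocal Hamiltonian operator becomes a rational Poisson structure when $p$ divides $N$. Another explicit structure exists when $p+1$ divides $N$, and both are compatible with the quadratic bracket and with each other. We then find all bivector fields preserved by the hierarchy. Up to trivial terms, they are counted by the lattice points of a triangle. In particular, for $N>2p(p+1)$ there is no second Hamiltonian structure, even locally, unless $p$ or $p+1$ divides $N$.
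\end{abstract}

\section{Introduction}
The Narita-Itoh-Bogoyavlensky lattice \cite{narita,itoh,bog} of order $p\in\mathbb N$ is the equation
\begin{equation}\label{nib}
u_t=u\sum_{k=1}^p(u_k-u_{-k}),
\end{equation}
where $u_k=\cS^k(u)=u(n+k,t)$. The case $p=1$ is the Volterra chain. Equation (\ref{nib}) has the Lax operator $L=\cS+u\cS^{-p}$ and the Hamiltonian operator
$$
\cH=uhu,\qquad h=(1-\cS^{-p})\sigma=\sigma^\dagger(\cS^p-1),\qquad \sigma=1+\cS+\dots+\cS^p .
$$
For the infinite lattice, Wang \cite{wang} extended a result of \cite{ztof} from $p=2$ to all $p$. She found the recursion operator
\begin{equation}\label{rec}
\Re=u\sigma^\dagger A_1B_1^{-1}\cdots A_pB_p^{-1},\qquad
A_i=\cS^{p+1-i}u-u\cS^{-i},\quad B_i=\cS^{p-i}u-u\cS^{-i},
\end{equation}
proved that it produces local symmetries, and obtained the second Hamiltonian operator $\Re\cH$. The Jacobi identity for $\Re\cH$ is deduced there from the Nijenhuis property, whose verification is not displayed. Carpentier, Mikhailov and Wang \cite{cmw1,cmw2} later developed an algebraic theory of rational recursion and Hamiltonian operators, and Casati and Wang \cite{cw} extended (\ref{rec}) to nonabelian variables.

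In these works the inverses in (\ref{rec}) are formal. On a lattice of period $N$ they are inverses of $N\times N$ matrices, and $B_p$ is always singular. The periodic lattice is integrable with respect to $\cH$ \cite{suris,inoue,gk}. Compatible brackets are known for the Volterra chain \cite{suris,vp} and for the shortest period $N=2p+1$ \cite{vs,ekv}. We are not aware of an earlier criterion for a second structure to exist when $p\geq 2$.

In this paper we give such a criterion for all $p\ge2$ and $N\ge2p+3$. There are two main results.
\begin{itemize}
\item The operator $\Re\cH$ is a rational Poisson structure if $p\mid N$, and so is $\Re^{-1}\cH$ if $(p+1)\mid N$. Together with $\cH$ they are pairwise compatible (Theorem \ref{th1}). The proof is direct, holds for every $p$, and also applies to an open set of bounded sequences on the infinite lattice.
\item Modulo wedge products of the flows, the bivector fields preserved by the hierarchy form a free module over the first integrals, with a basis of Hamiltonian structures (Theorem \ref{th2}). For $N>2p(p+1)$ the basis consists of $\cH$ and those of $\Re^{\pm1}\cH$ that exist. For each $p$, finitely many short periods carry further structures, all of which we construct locally.
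\end{itemize}
Thus the bi-Hamiltonian property of the infinite lattice survives for only a proportion $2/(p+1)$ of the periods.

The second result is related to several earlier ideas. Novikov and Veselov \cite{nv} studied brackets for which all higher KdV flows are Hamiltonian, and Veselov and Penskoi \cite{vp} did so for the Volterra chain. It is known that different Poisson structures on a surface containing the spectral curves give different brackets for one integrable system \cite{van,bot,hh}. Our local structures are of this kind. The new point is that for (\ref{nib}) there are no others. Obstructions to bi-Hamiltonian structures in terms of frequencies appear in \cite{fer,bog2}.

Section \ref{sec2} sets up the periodic hierarchy. The explicit structures are constructed in Section \ref{sec3}. Section \ref{sec4} describes the spectral curve, which is used in Section \ref{sec5} for the classification. The last section lists the questions that remain open.

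\section{Basic definitions for periodic lattices}\label{sec2}
Let $u$ be an $N$-periodic sequence of nonzero complex numbers, $N\geq 2p+1$. For periodic sequences put $\langle f,f'\rangle=\sum_{n=1}^Nf(n)f'(n)$.

A difference operator is a finite sum $X=\sum_k a^{(k)}\cS^k$ with periodic coefficients. The relation $\cS^N=1$ is not imposed on such sums. We write $X_{[k]}=a^{(k)}\cS^k$ for the term of degree $k$, and $\Tr X=\sum_{n=1}^N a^{(0)}(n)$. Then $\Tr XY=\Tr YX$. We also put
$$U=u\cS^{-p},\qquad D=\cS-1 .$$

We work in the coordinates $\ln u(n)$. A vector $\dot u$ is represented by $\dot u/u$, the differential $d\phi$ of a function by $u\,\delta_u\phi$, and an operator $uPu$ by $P$. For vectors $X,Y$, the bivector $X\wedge Y$ maps $f$ to $\langle f,Y\rangle X-\langle f,X\rangle Y$.

The Schouten bracket of anti-symmetric operators $P,Q$ is
$$
[[P,Q]](f^1,f^2,f^3)=\cyc\Big(\partial_{Pf^1}\langle f^2,Qf^3\rangle+\partial_{Qf^1}\langle f^2,Pf^3\rangle\Big).
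$$
Here the $f^i$ are constant, $\partial_V$ is the derivative along $V$, and the sum is over cyclic permutations of $1,2,3$. The operator $P$ is Poisson if $[[P,P]]=0$, and $P,Q$ are compatible if $[[P,Q]]=0$. Since $h$ is constant, $\cH$ is Poisson.

The Hamiltonians and the flows of the hierarchy are
$$
H_0=\frac1{p+1}\sum_{n=1}^N\ln u(n),\qquad H_j=\frac{\Tr L^{(p+1)j}}{(p+1)j}\quad(j\ge1),\qquad K_j=\cH\,dH_j .
$$
Thus $K_0=0$ and $K_1$ is equation (\ref{nib}). The following lemma is standard.

\begin{Lem}\label{lem1}
Let $j\ge1$ and $M=L^{(p+1)j}$. Then $dH_j=(UL^{(p+1)j-1})_{[0]}$ and $M_{[0]}=\sigma(dH_j)$. The flow $K_j$ is the Lax equation $L_t=[M_{\ge0},L]$.
\end{Lem}
\pf The first formula follows from the cyclicity of the trace. Put $f=dH_j$ and $y=(L^{(p+1)j-1}\cS)_{[0]}$. Splitting a factor $L$ off $M$ on the left and on the right gives
$$M_{[0]}=f+\cS(y)=\cS^p(f)+y .$$
Hence $M_{[0]}-\sigma(f)$ is a constant sequence. Both terms sum to $(p+1)jH_j$, because $H_j$ is homogeneous of degree $j$, so the constant is zero.

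Only powers of $\cS^{p+1}$ occur in $M$. Therefore $[M_{\ge0},L]=-[M_{<0},L]$ has only a term of degree $-p$, namely $[M_{[0]},U]=h(f)\,U$. \epf

\begin{Def}
Let $\pi$ be a holomorphic bivector field on an open set.
\begin{enumerate}
\item It is invariant if its Lie derivatives $L_{K_j}\pi$ vanish for all $j\ge1$.
\item It is a Hamiltonian structure of the hierarchy if it is Poisson and every $K_j$ is Hamiltonian with respect to it. Such a structure is invariant.
\item It is trivial if, on a dense open subset, $\pi\,dH_j=aK_j$ for all $j\ge1$ with one function $a$.
\end{enumerate}
The hierarchy is bi-Hamiltonian on the open set if it has there a nontrivial Hamiltonian structure compatible with $\cH$.
\end{Def}

\section{Construction of Hamiltonian operators from the Lax representation}\label{sec3}
In the products $\Re\cH$ and $\Re^{-1}\cH$ the singular factors $B_p^{-1}$ and $(\sigma^{\dagger})^{-1}$ cancel formally. This leaves $\hat\cH=u\hat hu$ and $\check\cH=u\check hu$, where
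\begin{align}
\hat h&=\sigma^\dagger A_1B_1^{-1}A_2\cdots B_{p-1}^{-1}A_p\,\sigma,\label{hat}\\
\check h&=(1-\cS^{-p})A_p^{-1}B_{p-1}\cdots A_2^{-1}B_1A_1^{-1}(\cS^p-1).\label{check}
\end{align}
For $q\mid N$ let $\Pi^{(q)}_a$ be the product of the $u(n)$ with $n\equiv a \pmod q$ over one period. On each residue class modulo $q$, the operator $\cS^qu-u_i$ is a cyclic bidiagonal matrix. Hence
$$\det(\cS^qu-u_i)=\pm\prod_{a\bmod q}\big(\Pi^{(q)}_a-\Pi^{(q)}_{a+i}\big).$$
Now $B_i=\cS^{-i}(\cS^pu-u_i)$ and $A_i=\cS^{-i}(\cS^{p+1}u-u_i)$. So $\hat h$ is defined when $p\mid N$ and the $\Pi^{(p)}_a$ are distinct, and $\check h$ is defined when $(p+1)\mid N$ and the $\Pi^{(p+1)}_a$ are distinct.

To treat both operators at once, we collect the intermediate values in (\ref{hat}) and (\ref{check}) into one difference operator.

\begin{Def}
An operator $G=\sum_{i=1}^p\cS^{p-i}y^{(i)}$ is a chain if $B_i(y^{(i)})=A_{i+1}(y^{(i+1)})$ for $1\le i\le p-1$. We put
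$$\gamma=y^{(p)}=G_{[0]},\qquad \rho=A_1(y^{(1)}),\qquad \alpha(G)=(1-\cS^{-p})(\gamma),\qquad \beta(G)=\sigma^\dagger(\rho).$$
\end{Def}
When $\hat h$ is defined, each $f$ determines a unique chain $G$ with $\gamma=\sigma(f)$. When $\check h$ is defined, it determines a unique chain $\bar G$ with $\bar\rho=(\cS^p-1)(f)$. Then
\begin{equation}\label{ab}
\hat hf=\beta(G),\qquad hf=\alpha(G)=\beta(\bar G),\qquad \check hf=\alpha(\bar G).
\end{equation}

Let $E(G)=UGD-DGU$. For any $G$ with terms of degrees $0,\dots,p-1$, multiplying out gives
$$E(G)=\sum_{i=1}^p\Big(B_i(y^{(i)})\cS^{-i}-A_i(y^{(i)})\cS^{1-i}\Big).$$
Hence $G$ is a chain if and only if $E(G)$ has terms of degrees $0$ and $-p$ only. In that case
\begin{equation}\label{E}
E(G)=-\rho+\alpha(G)\,U .
\end{equation}

For any operator $X$, the product $GXG'$ is associative, so $[G,G']_X=GXG'-G'XG$ is a Lie bracket. Such brackets are familiar from the $r$-matrix formalism \cite{suris}. We define the anti-symmetric expressions
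$$\vartheta(G,G')=\big(U[G,G']_D\big)_{[0]},\qquad \omega(G,G')=\Tr\big(U[G,G']_D\big).$$
Cyclicity of the trace gives, for all $G$ and $Y$,
\begin{equation}\label{coad}
\Tr\big(E(G)Y\big)=\Tr\big(U[G,Y]_D\big)=-\Tr\big(D[G,Y]_U\big).
\end{equation}
In particular, if $G$ is a chain and $Y$ has terms of degrees $0,\dots,p-1$, then
\begin{equation}\label{om}
\omega(G,Y)=-\langle\rho,Y_{[0]}\rangle .
\end{equation}

\begin{Lem}\label{lem2}
Let $G,G'$ be chains and $Z=[G,G']_U$. Then
$$\sigma\big(\vartheta(G,G')\big)+Z_{[0]}=\rho'\gamma-\rho\gamma' .$$
\end{Lem}
\pf Put $W=[G,G']_D$ and $\psi=\rho'\gamma-\rho\gamma'$. Expanding the products shows that
$$UW-DZ=E(G)G'-E(G')G,\qquad WU-ZD=G'E(G)-GE(G').$$
By (\ref{E}), both right-hand sides have the term $\psi$ in degree zero. With $y=(Z\cS)_{[0]}$, this reads
$$\vartheta-\cS(y)+Z_{[0]}=\psi,\qquad \cS^p(\vartheta)-y+Z_{[0]}=\psi .$$
Eliminating $y$, we see that $\sigma(\vartheta)+Z_{[0]}-\psi$ is constant. It remains to show that its sum is zero.

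Write $\omega=\omega(G,G')$. The sum of $\sigma(\vartheta)$ is $(p+1)\omega$, and the sum of $\psi$ is $2\omega$ by (\ref{om}). To find $\Tr Z$, use the derivation $\partial(a\cS^k)=ka\cS^k$, for which $\Tr\partial X=0$. We get
$$0=\Tr\partial(UW)=-p\,\omega+\Tr\big(U[G,G']_{\cS}\big)+\omega(\partial G,G')+\omega(G,\partial G').$$
The last two terms vanish by (\ref{om}). Since $\cS=D+1$, it follows that $\Tr(U[G,G'])=(p-1)\omega$. Hence $\Tr Z=-\Tr(U[G,G'])=(1-p)\omega$, and the total is $(p+1)\omega+(1-p)\omega-2\omega=0$. \epf

\begin{Lem}\label{lem3}
For any chains $G^1,G^2,G^3$,
$$
T_\alpha:=\cyc\langle\alpha(G^1),\vartheta(G^2,G^3)\rangle=0,\qquad
T_\beta:=\cyc\langle\beta(G^1),\vartheta(G^2,G^3)\rangle=0 .
$$
\end{Lem}
\pf By (\ref{coad}) and the Jacobi identity for $[\ ,\ ]_X$,
\begin{equation}\label{jac}
\cyc\Tr\big(E(G^1)[G^2,G^3]_X\big)=0\qquad\mbox{for } X=D\mbox{ and }X=U .
\end{equation}
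The operator $[G^2,G^3]_D$ has no term of degree zero. So for $X=D$, substituting (\ref{E}) into (\ref{jac}) gives $T_\alpha=0$.

The operator $[G^2,G^3]_U$ has degree at most $p-2$. So for $X=U$ we obtain
$$\cyc\big\langle\rho^1,([G^2,G^3]_U)_{[0]}\big\rangle=0 .$$
With Lemma \ref{lem2} this yields
$$T_\beta=\cyc\langle\rho^1,\sigma(\vartheta(G^2,G^3))\rangle=\cyc\langle\rho^1,\rho^3\gamma^2-\rho^2\gamma^3\rangle=0,$$
since the terms of the last sum cancel in pairs. \epf

\begin{Lem}\label{lem4}
For every $j\ge0$ there is a chain with $\gamma=\sigma(dH_j)$ and $\rho=(\cS^p-1)(dH_{j+1})$.
\end{Lem}
\pf Let $G_e=(L^{(p+1)j+e})_{[e]}$ and $Y_e=(L^{(p+1)j+e})_{[e+p+1]}$. Then
$$G_{e+1}=\cS G_e+UY_e=G_e\cS+Y_eU .$$
Eliminating $Y_e$ gives $UG_e\cS-\cS G_eU=[U,G_{e+1}]$. For $G=G_0+\dots+G_{p-1}$ the sum telescopes:
$$E(G)=[U,G_p]-[U,G_0].$$
Thus $G$ is a chain, with $\gamma=G_0$ and $\rho=G_pU-UG_p$. By Lemma \ref{lem1}, $UG_p=dH_{j+1}$, so $G_pU=\cS^p(dH_{j+1})$. Also $G_0=\sigma(dH_j)$, by Lemma \ref{lem1} if $j\geq1$ and trivially if $j=0$. \epf

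We can now prove the first main result.

\begin{The}\label{th1}
If $p\mid N$, then $\hat\cH$ is a rational Hamiltonian structure of the $N$-periodic hierarchy. If $(p+1)\mid N$, then so is $\check\cH$. They satisfy
\begin{equation}\label{lenard}
\hat\cH\,dH_j=K_{j+1},\qquad \check\cH\,dH_{j+1}=K_j,\qquad j\ge0 .
\end{equation}
Every constant linear combination of those among $\cH,\hat\cH,\check\cH$ that are defined is Poisson.
\end{The}
\pf Relations (\ref{lenard}) follow from Lemma \ref{lem4} and (\ref{ab}). By (\ref{om}),
$$\langle f,\hat hf'\rangle=\langle\gamma,\rho'\rangle=\omega(G,G'),\qquad
\langle f,\check hf'\rangle=-\langle\bar\rho,\bar\gamma'\rangle=\omega(\bar G,\bar G').$$
So both operators are anti-symmetric.

Next we differentiate these expressions along a vector $V$, keeping $f,f'$ fixed. For chains $G,G'$ depending on $u$, formula (\ref{om}) gives
$$\partial_V\,\omega(G,G')=\langle V,\vartheta(G,G')\rangle+\langle\rho',\partial_V\gamma\rangle-\langle\rho,\partial_V\gamma'\rangle .$$
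In the case of $\hat h$, the sequences $\gamma,\gamma'$ are fixed and the last two terms vanish. In the case of $\check h$, the sequences $\bar\rho,\bar\rho'$ are fixed and each of the last two terms equals the left-hand side. Therefore
$$\partial_V\langle f,\hat hf'\rangle=\langle V,\vartheta(G,G')\rangle,\qquad
\partial_V\langle f,\check hf'\rangle=-\langle V,\vartheta(\bar G,\bar G')\rangle .$$
Using (\ref{ab}), we find
$$[[\hat h,\hat h]]=2T_\beta(G),\quad [[h,\hat h]]=T_\alpha(G),\quad [[\check h,\check h]]=-2T_\alpha(\bar G),\quad [[h,\check h]]=-T_\beta(\bar G),$$
where $T(G)$ stands for $T(G^1,G^2,G^3)$. All four vanish by Lemma \ref{lem3}.

Finally, suppose both operators are defined. Then
$$[[\hat h,\check h]]=\cyc\Big(\langle\alpha(\bar G^1),\vartheta(G^2,G^3)\rangle-\langle\beta(G^1),\vartheta(\bar G^2,\bar G^3)\rangle\Big).$$
Since $\alpha(G^i)=\beta(\bar G^i)$, this is the coefficient of $\varepsilon$ in $T_\alpha(G+\varepsilon\bar G)-T_\beta(\bar G+\varepsilon G)$. Chains form a vector space, so it also vanishes. \epf

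The same proof gives an analytic meaning to these operators on the infinite lattice. Let $u$ and $1/u$ be bounded, and suppose the inverses in (\ref{hat}), respectively (\ref{check}), exist on $\ell^1(\mathbb Z)$. This is an open condition. It holds for sequences of period $p$, respectively $p+1$, whose entries over one period have distinct moduli. For summable $f^i$ all the traces above converge absolutely, so the anti-symmetry and the vanishing of the Schouten brackets remain valid.

\section{The spectral curve}\label{sec4}
In the rest of the paper $p\ge2$ and $N\ge2p+3$. We put
$$d_1=\gcd(N,p+1),\qquad d_2=\gcd(N,p),\qquad d_3=1,\qquad b=d_1+d_2+d_3 .$$
Consider the determinant $\cF(\xi)=\det(\xi_1-\xi_2\cS-\xi_3U)$ on periodic sequences. By Lemma \ref{lem1}, its coefficients are first integrals of every $K_j$. Conjugation by the sequence $e^{2\pi in/N}$ shows that only monomials $\xi_1^{m_1}\xi_2^{m_2}\xi_3^{m_3}$ with $m_2\equiv pm_3\pmod N$ occur. We parametrise them by $m=(k,r)\in\mathbb Z^2$, where
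$$m_1=N-(p+1)k-Nr,\qquad m_2=pk+Nr,\qquad m_3=k .$$
For a vector $v=(k,r)$, the numbers $v_1,v_2,v_3$ are the linear parts of these expressions. They sum to zero, and $v_a$ runs through $d_a\mathbb Z$.

Let $\Delta$ be the set of $m$ with all $m_a\ge0$. It consists of the lattice points of the triangle with vertices $(0,0)$, $(0,1)$, $(N,-p)$. The edge $m_a=0$ has lattice length $d_a$. Let $I$ be the set of interior points, $g=|I|$, and $\Delta'=\Delta\setminus\{(0,0),(0,1)\}$. Pick's formula gives
$$N=2g+b-2,\qquad |\Delta'|=N-g .$$
The points
\begin{equation}\label{three}
(1,0),\qquad(2,0),\qquad(k_0,-1)\quad\mbox{with } k_0=\lfloor N/p\rfloor+1
\end{equation}
are interior. For the last one this holds because $2N/(p+1)-N/p>1$. Hence $g\ge3$ and $b<N$.

With $x=\xi_2^p\xi_3/\xi_1^{p+1}$, $w=(\xi_2/\xi_1)^N$ and $z^m=x^kw^r$, we have
$$\xi_1^{-N}\cF=F(x,w)=1-w+\sum_{m\in\Delta'}c_m(u)\,z^m .$$
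At $\xi_1=0$ and at $\xi_2=0$ the determinant splits over residue classes modulo $d_1$ and $d_2$ respectively. So the coefficients $c_m$ on these two edges are, up to sign, the elementary symmetric functions of the $\Pi^{(d_1)}_a$ and of the $\Pi^{(d_2)}_a$.

The sequence $\eta^n$, $\eta^N=1$, lies in the kernel of $h$ exactly when $\eta^{d_1}=1$ or $\eta^{d_2}=1$. Thus $\cH$ has rank $2g$, and these products are Casimir functions.

The next two lemmas express the Liouville integrability of the lattice, cf.\ \cite{inoue,gk}. We include proofs for completeness. The first uses the nodal curve of a constant potential, as in \cite{ko}.

\begin{Lem}\label{lem5}
The polynomials $c_m$, $m\in\Delta'$, are algebraically independent.
\end{Lem}
\pf Write $u=1+s$ with $s(n)=\sum_{\eta^N=1}\hat s(\eta)\eta^n$. The $N$th roots of unity with $\epsilon^p\ne1$ and $\epsilon^{p+1}\ne1$ form $g$ pairs $\{\epsilon,\epsilon^{-1}\}$. For each pair take
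$$\xi=(\epsilon^{-p}-\epsilon,\ \epsilon^{-p}-1,\ 1-\epsilon).$$
At $s=0$ our matrix is diagonal in the Fourier basis, with entries $\xi_1-\xi_2\eta-\xi_3\eta^{-p}$. These vanish for $\eta=1$ and $\eta=\epsilon$. No other entry vanishes, because $\xi_1\xi_2\neq0$ and so $|\xi_1-\xi_2\eta|=|\xi_3|$ has at most two solutions on the unit circle. Hence
$$\cF(\xi)=C_\epsilon\big(\hat s(1)^2-\hat s(\epsilon)\hat s(\epsilon^{-1})\big)+O(s^3),\qquad C_\epsilon\ne0 .$$
For each of the other $N-2g$ roots $\eta$, some linear combination of the $\Pi^{(d_1)}_a-1$ and $\Pi^{(d_2)}_a-1$ equals $\hat s(\eta)+O(s^2)$.

We thus have $N-g$ polynomials whose lowest order terms are algebraically independent. So the polynomials themselves are algebraically independent. All of them are algebraic over the field generated by the $N-g$ functions $c_m$, which proves the lemma. \epf

A prime will denote $w\,\partial/\partial w$. We write $dF=\sum_{m\in\Delta'}z^m\,dc_m$, a covector that depends on $(x,w)$. We call $u$ \emph{generic} if:
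\begin{enumerate}
\item the $dc_m$, $m\in\Delta'$, are linearly independent at $u$;
\item $F$ is nondegenerate, that is, $F=0$ is smooth in $(\mathbb C^*)^2$ and the three edge polynomials have simple roots;
\item the system $F=F'=F''=0$ has no solution in $(\mathbb C^*)^2$.
\end{enumerate}
By Lemma \ref{lem5} these conditions hold on a nonempty Zariski open set. For the third, note that $\Delta'$ contains points with $r=0,-1,-p$. At each point of the two-dimensional torus the system therefore imposes three independent conditions on the $c_m$. The second condition ensures that $\hat\cH$ and $\check\cH$ are regular at $u$ for the periods in Theorem \ref{th1}.

We use the following facts about nondegenerate curves \cite{kho,cdv}.
\begin{itemize}
\item $F$ is irreducible, and the smooth compactification $C$ of $F=0$ has genus $g$.
\item $C$ has $d_a$ boundary points for the edge $m_a=0$. At these points the monomial of a primitive vector of the edge takes $d_a$ distinct nonzero values.
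\item The form $\Omega=d\ln x/F'$ has no zeros or poles in the torus. At the boundary points of edge $a$, the function $z^v$ has order $v_a/d_a$ and the form $z^m\Omega$ has order $m_a/d_a-1$.
\item The forms $z^m\Omega$, $m\in I$, are a basis of the holomorphic differentials.
\end{itemize}
The function $x$ has a zero or a pole at each of the $b$ boundary points, so $d\ln x$ has a simple pole at each. Two consequences follow. First,
\begin{equation}\label{ord}
z^m/F'\ \mbox{ has order }\ m_a/d_a\ \mbox{ at the boundary points of edge }a .
\end{equation}
Second, $d\ln x$ has $2g-2+b=N$ zeros. They are the zeros of $F'$ in the torus, and they are simple by the third genericity condition. We denote this set of $N$ ramification points by $\cB$.

Let $X_m=\cH\,dc_m$, and let $w(x)$ be the root of $F$ with $w(0)=1$.

\begin{Lem}\label{lem6}
The functions $c_m$ are in involution. At a generic point the vectors $X_m$, $m\in I$, form a basis of the tangent space to the level set of the $c_m$, and this space is spanned by the $K_j$. On the branch $w=w(x)$,
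\begin{equation}\label{gen}
\sum_{j\ge1}x^j\,dH_j=\frac{dF}{F'},\qquad
K(x):=\sum_{j\ge1}x^jK_j=\sum_{m\in I}\frac{z^m}{F'}\,X_m .
\end{equation}
\end{Lem}
\pf We have $F=\det(1-\zeta\cS-x\zeta^{-p}U)$ with $\zeta^N=w$. For small $x$, we average $\ln F$ over $|\zeta|=1/2$ in two ways. Expanding the logarithm of the matrix gives $-\sum_{j\geq1} x^jH_j$. On the other hand $F=(w(x)-w)\prod_{i=1}^p(1-w_i/w)$ with small $w_i$, which gives $\ln w(x)$. Since $d\ln w(x)=-dF/F'$, we obtain the first formula. The second follows because the boundary coefficients are Casimir functions.

The monomials $z^m$, $m\in\Delta'$, are linearly independent on $C$. Hence the $dH_j$ and the $dc_m$ span the same space. As the $K_j$ preserve the $c_m$, the latter are in involution. The differentials of the $N-2g$ boundary coefficients span the kernel of $\cH$, so the remaining $g$ vectors $X_m$ are independent. \epf

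\section{Classification of the Hamiltonian structures}\label{sec5}
The classification is expressed through the finite set
$$\nabla=\{v\in\mathbb Z^2:\ v_a\ge-d_a,\ a=1,2,3\}.$$
Note that $I+\nabla\subset\Delta$. A vector $(k,r)\in\nabla$ with $r\ge1$ would force $N\le p+1+d_1$, which is excluded. So $\nabla$ consists of:
\begin{itemize}
\item the vector $(0,0)$;
\item the vector $(-1,0)$ if $p\mid N$, and the vector $(1,0)$ if $(p+1)\mid N$;
\item the vectors $(k,-s)$ with
\begin{equation}\label{spor}
s\ge1,\qquad Ns-d_2\le pk,\qquad (p+1)k\le Ns+d_1 .
\end{equation}
\end{itemize}
Inequalities (\ref{spor}) imply $k>0$ and
\begin{equation}\label{bound}
N\le p\,d_1+(p+1)\,d_2\le2p(p+1).
\end{equation}

We attach a bivector to each $v\in\nabla$. Put $\pi_{(0,0)}=\cH$, $\pi_{(-1,0)}=\hat\cH$ and $\pi_{(1,0)}=\check\cH$. For the other vectors we use the Carath\'eodory-Jacobi-Lie theorem \cite{lmv}. Near a generic point, it completes the involutive functions $c_m$ to coordinates $(c,\theta)$ in which $\cH=\sum_{m\in I}\partial_{\theta_m}\wedge\partial_{c_m}$. For $v=(k,-s)$ satisfying (\ref{spor}) we have $I+v\subset\Delta'$, and we set
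\begin{equation}\label{piv}
\pi_v=\sum_{m\in I}\partial_{\theta_m}\wedge\partial_{c_{m+v}} .
\end{equation}

\begin{Pro}\label{pro1}
Each $\pi_v$ is a Hamiltonian structure of the hierarchy compatible with $\cH$, and
\begin{equation}\label{eig}
\pi_v\,dF(R)=z^v(R)\,\cH\,dF(R),\qquad R\in\cB .
\end{equation}
\end{Pro}
\pf For $\hat\cH$ and $\check\cH$ the first claim is Theorem \ref{th1}. By (\ref{lenard}) and (\ref{gen}), the identities
$$\hat\cH\,dF=x^{-1}\cH\,dF-F'K_1,\qquad \check\cH\,dF=x\,\cH\,dF$$
hold on the branch $w=w(x)$, hence on all of $C$. They give (\ref{eig}), since $F'(R)=0$.

The bivectors (\ref{piv}) and $\cH$ have constant coefficients in the same coordinates. So they are Poisson and compatible. Moreover
$$\pi_v\,dF=\sum_{m\in I}z^{m+v}X_m=z^v\,\cH\,dF,$$
which gives (\ref{eig}). Finally, the function $\Phi=x^{-k}w(x)^s$ has $d\Phi=-s\,z^{-v}dF/F'$. Therefore $\pi_v\,d\Phi=-sK(x)$, and the Laurent coefficients of $-\Phi/s$ are Hamiltonians of the $K_j$. \epf

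We now show that every invariant bivector obeys a relation like (\ref{eig}). Put $\cH\,dF(R)=X(R)$. This vector equals $\sum_{m\in I}z^m(R)X_m$, so it is nonzero.

\begin{Lem}\label{lem7}
Let $L_{K_j}\pi=0$ at a generic point for $1\le j\le 3N$. Then the same holds for all $j$, and there are numbers $\kappa_R$ such that
\begin{equation}\label{kappa}
\pi\,dF(R)=\kappa_R\,X(R),\qquad R\in\cB .
\end{equation}
\end{Lem}
\pf Put $\phi_m=z^m/F'$. By (\ref{gen}),
$$L_{K(x)}\pi=\sum_{m\in I}\big(\phi_m\,L_{X_m}\pi+X_m\wedge\pi\,d\phi_m\big).$$
The differential is taken at fixed $x$, so $d\ln w=-dF/F'$. For $m=(k,r)$ this gives
$$d\phi_m=\frac{z^mF''}{(F')^3}\,dF-\frac{z^m}{(F')^2}\,(dF'+r\,dF).$$
At our fixed point $u$, each component of $L_{K(x)}\pi$ thus extends to a meromorphic function on $C$. It is regular at the boundary by (\ref{ord}), and it has poles of order at most three at the $N$ points of $\cB$. By assumption it vanishes to order at least $3N+1$ at $(x,w)=(0,1)$. So it is identically zero.

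The coefficient of its third order pole at $R$ is a nonzero multiple of $F''(R)\,X(R)\wedge\pi\,dF(R)$. Since $F''(R)\ne0$ and $X(R)\ne0$, we obtain (\ref{kappa}). \epf

\begin{Lem}\label{lem8}
The covectors $dF(R)$, $R\in\cB$, span the same space as the $dc_m$.
\end{Lem}
\pf It suffices to show that a polynomial $Q$ supported in $\Delta'$ and vanishing on $\cB$ is zero. By (\ref{ord}), $Q/F'$ has no poles on $C$, so it is a constant $\lambda$. Then $Q-\lambda F'$ is supported in $\Delta$ and divisible by $F$. Hence $Q=\lambda F'+\mu F$ with $\mu$ constant. The terms free of $x$ give $0=-\lambda w+\mu(1-w)$, so $\lambda=\mu=0$. \epf

Let $\mathcal K$ be the space of functions $\kappa$ on $\cB$ such that, for every $m\in I$, the product $\kappa z^m$ is the restriction to $\cB$ of a polynomial supported in $\Delta$.

\begin{Lem}\label{lem9}
The restrictions to $\cB$ of the monomials $z^v$, $v\in\nabla$, form a basis of $\mathcal K$.
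\end{Lem}
\pf They lie in $\mathcal K$ because $I+\nabla\subset\Delta$. Consider a nontrivial linear combination of them. Its support lies in a triangle similar to that of $\Delta$ with ratio $b/N<1$, so it is not divisible by $F$. On $C$ it has at most simple poles at the $b$ boundary points, and therefore at most $b<N$ zeros. Hence the restrictions are independent. It remains to prove that $\dim\mathcal K\le|\nabla|$.

\emph{Step 1: a residue condition.} For $m'\in I$ and $m''\in\Delta$, the form $z^{m'+m''}d\ln x/(F')^2$ is regular at the boundary by (\ref{ord}). Its residue at $R\in\cB$ is $e_R\,z^{m'+m''}(R)$, where $e_R\ne0$ does not depend on $m',m''$. By the residue theorem, every $\kappa\in\mathcal K$ satisfies
\begin{equation}\label{res}
\sum_{R\in\cB}e_R\,\kappa_R\,z^{m+m'}(R)=0,\qquad m,m'\in I .
\end{equation}

By (\ref{three}), the functions $x$ and $x^{k_0-1}/w$ are ratios of holomorphic differentials. They generate the function field, so $C$ is not hyperelliptic. Max Noether's theorem \cite{acgh} then says that products of holomorphic differentials span the $(3g-3)$-dimensional space of holomorphic quadratic differentials. Here these products are the $z^{m+m'}\Omega^2$. So the system (\ref{res}) has rank $3g-3-\ell$, where $\ell$ is the dimension of the space of holomorphic quadratic differentials vanishing on $\cB$.

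\emph{Step 2: a bound for $\ell$.} Such a quadratic differential is $\eta\,d\ln x$, where $\eta=\sum_{m\in I}\eta_mz^m\Omega$ vanishes at all boundary points. Call $m\in I$ adjacent to edge $a$ if $m_a=d_a$. Let $n_a$ be the number of such points, and let $g_0$ be the number of interior points adjacent to no edge.

Consecutive lattice points on the line $m_a=d_a$ differ by $N/d_a$ in the other two coordinates, so $n_a\le d_a$. At the boundary points of edge $a$ only the adjacent terms of $\eta$ survive. Up to a nonzero factor they form a polynomial of degree less than $n_a$, which vanishes at $d_a$ distinct values. So their coefficients are zero, and $\ell\le g_0$. Hence
$$\dim\mathcal K\le N-(3g-3)+g_0=b+1-(g-g_0).$$

\emph{Step 3: counting.} A nonzero $v\in\nabla$ has one or two negative coordinates, and a negative $v_a$ equals $-d_a$. Let $\nu_1$ and $\nu_2$ be the numbers of vectors of these two kinds. Let $V^a$ be the vertex of $\Delta$ whose $a$th coordinate is $N$, and let $\{a,a',a''\}=\{1,2,3\}$.

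There are exactly $d_a$ lattice points with $m_a=d_a$ and $0<m_{a'}\le N$. Those with $m_{a''}>0$ are the $n_a$ adjacent interior points. The map $m\mapsto V^{a'}-m$ takes the others bijectively to the vectors of $\nabla$ whose only negative coordinate is $v_a$. Therefore $n_1+n_2+n_3=b-\nu_1$.

Likewise, $m\mapsto V^{a''}-m$ matches the points adjacent to both edges $a$ and $a'$ with the vectors of $\nabla$ that have $v_a,v_{a'}<0$. No point is adjacent to all three edges, since $b<N$. Thus $g-g_0=b-\nu_1-\nu_2$, and
$$\dim\mathcal K\le1+\nu_1+\nu_2=|\nabla| .$$
\epf

\begin{The}\label{th2}
Let $p\ge2$ and $N\ge2p+3$. Near a generic point, a holomorphic bivector field $\pi$ is invariant under the $N$-periodic hierarchy if and only if
\begin{equation}\label{main}
\pi=\sum_{v\in\nabla}a_v\,\pi_v+\sum_{m,m'\in I}a_{mm'}\,X_m\wedge X_{m'},
\end{equation}
where $a_v$ and $a_{mm'}=-a_{m'm}$ are functions of the first integrals $c_m$. These functions are uniquely determined by $\pi$.
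\end{The}
\pf The $\pi_v$ and the $X_m$ are invariant, so every bivector (\ref{main}) is invariant.

Conversely, let $\pi$ be invariant and fix a generic point. By Lemmas \ref{lem7} and \ref{lem8}, $\pi$ maps each $dc_{m'}$ into the span of the $X_m$, say $\pi\,dc_{m'}=\sum_{m\in I}p_{m'm}X_m$. Comparing coefficients of $X_m$ in (\ref{kappa}) gives
$$\kappa_R\,z^m(R)=\sum_{m'\in\Delta'}p_{m'm}\,z^{m'}(R).$$
So $\kappa\in\mathcal K$. By Lemma \ref{lem9} and (\ref{eig}), there are unique numbers $a_v$ such that $\pi-\sum a_v\pi_v$ annihilates every $dF(R)$. By Lemma \ref{lem8} it then annihilates every $dc_m$. By Lemma \ref{lem6} it is a combination of the $X_m\wedge X_{m'}$.

Hence (\ref{main}) holds at each point with unique coefficients, which are therefore holomorphic. Taking Lie derivatives shows that every $K_j$ annihilates these coefficients. The $K_j$ span the tangent spaces of the level sets, so the coefficients depend only on the $c_m$. \epf

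\begin{Cor}\label{cor1}
The hierarchy is bi-Hamiltonian on some open set if and only if $p\mid N$, or $(p+1)\mid N$, or (\ref{spor}) has an integer solution. If
$$N>p\gcd(N,p+1)+(p+1)\gcd(N,p),$$
and in particular if $N>2p(p+1)$, the structures $\pi_v$ are exactly:
\begin{center}
\begin{tabular}{c|cc}
 & $(p+1)\nmid N$ & $(p+1)\mid N$\\ \hline
$p\nmid N$ & $\cH$ & $\cH,\ \check\cH$\\
$p\mid N$ & $\cH,\ \hat\cH$ & $\cH,\ \hat\cH,\ \check\cH$
\end{tabular}
\end{center}
\end{Cor}
\pf If $\nabla=\{0\}$, then (\ref{main}) gives $\pi\,dH_j=a_{(0,0)}K_j$, so every invariant bivector is trivial. If $0\ne v\in\nabla$, then $z^v$ is not constant on $\cB$ by Lemma \ref{lem9}, so $\pi_v$ is nontrivial. The table follows from (\ref{bound}). \epf

\begin{Ex}
For $p=2$ and $N=7,8,9,10,11,12$ we get $|\nabla|=1,3,3,2,1,4$. The solutions of (\ref{spor}) are $(k,s)=(3,1),(4,1),(5,1)$, for $N=8,9,12$ respectively. So for $N\geq7$ the hierarchy of
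$$u_t=u(u_2+u_1-u_{-1}-u_{-2})$$
is bi-Hamiltonian exactly when $\gcd(N,6)>1$. For $p=4$ and $N=14$, neither $p$ nor $p+1$ divides $N$, but $(k,s)=(3,1)$ gives a second structure. For prime $N\ge2p+3$ there is never a second structure.
\end{Ex}

We can also say what remains of the recursion itself. The obstruction below assumes neither anti-symmetry nor the Jacobi identity.

\begin{Cor}\label{cor2}
At a generic point, no linear map takes $K_j$ to $K_{j+1}$ for all $j\ge1$. A linear map taking $dH_j$ to $K_{j+1}$ for all $j\ge1$ exists if and only if $p\mid N$.
\end{Cor}
\pf A map $P$ of the first kind gives $(1-xP)K(x)=xK_1$. Then each $z^m/F'$, $m\in I$, is a rational function of $x$. This is impossible, because it has a simple pole at the points of $\cB$, where $x$ is ramified.

A map $P$ of the second kind gives $P\,dF/F'=x^{-1}K(x)-K_1$ on $C$. By (\ref{ord}) the left-hand side is regular at the boundary points of edge $2$. Hence $m_2\ge p$ for all $m\in I$. If $p\nmid N$, this fails for the point $(k_0,-1)$ in (\ref{three}). If $p\mid N$, take $P=\hat\cH$. \epf

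We make two remarks on the hypotheses of Theorem \ref{th2}.
\begin{enumerate}
\item By Lemma \ref{lem7}, it is enough to assume invariance under the first $3N$ flows.
\item Lemma \ref{lem7} uses only the value and the first derivatives of $\pi$ at one point. So when $\nabla=\{0\}$, there is also no nontrivial real invariant bivector field of class $C^1$ on any open set of real sequences.
\end{enumerate}

\section{Discussion and further work}
The classification leaves out the two shortest periods, but compatible structures exist for both. For $N=2p+2$, Theorem \ref{th1} provides $\check\cH$. For $N=2p+1$, the constant brackets of \cite{vs,ekv} are compatible with $\cH$.

For the short periods where (\ref{spor}) is solvable, we have constructed the extra structures (\ref{piv}) only locally. Closed formulas in the variables $u$, similar to (\ref{hat}) and (\ref{check}), are still missing. When $p$ or $p+1$ divides $N$, the lattice can be rewritten as a system with $p$ or $p+1$ components. We expect $\hat\cH$ and $\check\cH$ to correspond, under Miura maps, to known local brackets of lattice $W$-algebra and Toda type \cite{imb,suris}. We have neither used nor proved this.

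Theorem \ref{th2} concerns the hierarchy and not the single flow $K_1$. Some such requirement is needed for a local statement, since a single vector field can be straightened near any regular point. It would be interesting to classify the rational bivector fields preserved by $K_1$ alone. This class is larger, since it contains the wedge product of $K_1$ with the scaling vector field.

\end{document}
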